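\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Supp}{\mathrm{Supp}(\mu_{\mathrm{bif}})}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rad}{rad}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}


\begin{document}

\title[Parabolic Cubics and The Bifurcation Measure]{Parabolic Cubic Polynomials in The Support of The Bifurcation Measure}
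\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which cubic polynomials with both critical points in the basin of a parabolic cycle are limits of Misiurewicz polynomials: the obstruction discovered by Inou and Mukherjee is the only one. On the real arc that they studied, the parabolic-repelling parameters outside the support of the bifurcation measure form exactly one interval. Parabolic-repelling parameters outside the support exist in every degree, but in degree three their periods are bounded.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec_intro}

Let $\cC$ be the connectedness locus in the space of monic centered polynomials of degree $d\geq3$. It is compact \cite{BH}. A marked critical point is \emph{active} at a polynomial $f$ if its iterates, as functions of the parameter, are not normal near $f$. The top power of DeMarco's bifurcation current \cite{DeM} is the \emph{bifurcation measure} $\mu_{\mathrm{bif}}$ of Bassanelli and Berteloot \cite{BB}. By a theorem of Dujardin and Favre \cite{DF}, $\Supp$ is the closure of the set of \emph{Misiurewicz} polynomials, those whose critical points all land on repelling cycles. We use no other property of the measure, so the normalization of the polynomials is immaterial.

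On $\Supp$ all critical points are active. The converse fails already for the cubic maps
$$f_a(z)=z+az^2+z^3,\qquad 0<a<\sqrt3,$$
whose critical points both lie in the basin of the parabolic point $0$. For $a<1$ this point is parabolic-attracting, so every nearby map has a non-repelling fixed point; this is Douady's example \cite[Example 6.13]{DF}. Inou and Mukherjee \cite[Theorem 1]{IM} found a subtler obstruction. They produced an interval of parabolic-repelling parameters near which every map has an escaping critical point, or an attracting or parabolic fixed point. In the opposite direction, Astorg, Cheraghi and Ch\'eritat \cite{ACC} proved that a cubic polynomial whose fixed Siegel disk captures a critical orbit does belong to $\Supp$. Parabolic implosion in the cubic slices was studied by Zhang \cite{Zha}.

The aim of this paper is to turn the theorem of Inou and Mukherjee into a necessary and sufficient condition, for complex parameters and for all periods and rotation numbers.

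Let $f$ be a cubic polynomial with a parabolic cycle of period $p$, whose multiplier is a primitive $q$-th root of unity. Assume that the cycle is \emph{non-degenerate}, i.e.\ its $pq$ attracting petals form a single cycle, and that its basin contains both critical points. Identify the attracting and repelling Ecalle cylinders with $\C^*$. The critical points project to points $v_1,v_2$ of the attracting cylinder, and the filled Julia set projects to a subset $\cK$ of the repelling one. The horn map $h$ fixes the ends $0$ and $\infty$. We call $\lambda\in\C^*$ \emph{admissible} if neither end is attracting for $\lambda h$. (See Section~\ref{sec_horn} for details.)

\begin{theorem}[Parabolic Parameters in $\Supp$]\label{thm_main}
For $f$ as above, the following are equivalent.
\begin{enumerate}
\item $f\in\Supp$.
\item $f$ is a limit of maps in $\cC$ with no attracting or parabolic cycle in $\C$.
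\item There is an admissible $\lambda$ such that $\lambda v_1\in\cK$ and $\lambda v_2\in\cK$.
\end{enumerate}
\end{theorem}

The implication $(2)\Rightarrow(3)$ is the mechanism of \cite{IM}; the new part is $(3)\Rightarrow(1)$. The critical orbits of a perturbed map may pass the parabolic region many times, and may escape after any of these passages. The theorem says that only the first passage can keep $f$ out of the support.

On the real arc this gives the sharp form of \cite[Theorem 1]{IM}. Let $a(t)$ be the parameter in $(0,\sqrt3)$ with critical Ecalle height $t$. The interval of \cite{IM} corresponds to roughly $1.83<t<2.36$.

\begin{theorem}[The Maximal Interval]\label{thm_real}
There are numbers $1<a_-<a_+<\sqrt3$ such that
$$\{a\in(0,\sqrt3]: f_a\in\Supp\}=[1,a_-]\cup[a_+,\sqrt3].$$
Here $a_+=a(t_1)$ and $a_-=a(t_2)$, where $t_1,t_2$ are determined by \eqref{eq_thresholds} below and satisfy $0<t_1<1.78$ and $2.41<t_2<2.86$.
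\end{theorem}

Inou and Mukherjee expected their phenomenon to disappear when either the period or the degree is large \cite[Remark 1(4)]{IM}. This is true for the period, and false for the degree.

\begin{theorem}[Captures and Large Periods]\label{thm_period}
A map $f$ as in Theorem~\ref{thm_main} belongs to $\Supp$ in each of the following cases:
\begin{enumerate}
\item $|v_1|=|v_2|$;
\item one of the critical points is not in the immediate basin;
\item the cycle is parabolic-indifferent;
\item the cycle is parabolic-repelling and $pq\geq11$.
\end{enumerate}
\end{theorem}

Case (2) is the parabolic counterpart of the theorem of \cite{ACC}.

\begin{theorem}[Examples in Every Degree]\label{thm_degree}
For every $d\geq3$, the family $z+a_2z^2+\dots+a_{d-1}z^{d-1}+z^d$ has a non-empty open subset, disjoint from $\Supp$, on which $0$ is parabolic-repelling and all critical points are active and lie in the basin of $0$.
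\end{theorem}

The paper is organized as follows. Section~\ref{sec_horn} describes the repelling cylinder. In Section~\ref{sec_perturb} we show that $f\in\Supp$ as soon as some map $\lambda h$ satisfies two relations, a relation being an indifferent end or a critical orbit landing on the Julia set. The required transversality is proved by Epstein's method \cite{Eps}.

Section~\ref{sec_main} is the core of the paper. If no $\lambda h$ satisfies two relations, then certain continua in the $\lambda$-plane are disjoint. A winding number argument chains these continua into two connected sets, whose position rules out condition (3). Theorems~\ref{thm_real}, \ref{thm_period} and~\ref{thm_degree} are proved in the last three sections.

\section{Ecalle Cylinders and Horn Maps}\label{sec_horn}

We write $\e(\zeta)=e^{2\pi i\zeta}$, $\D_r=\{|w|<r\}$, $X/v=\{x/v:x\in X\}$, and $\rad U$ for the conformal radius at $0$. The upper half-plane is $\HH$. A subset of $\C^*$ is \emph{essential} if it separates $0$ from $\infty$.

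Let $f$ be a polynomial of degree $d$ with connected Julia set. Let $z_0$ be a point of a non-degenerate parabolic cycle with $p,q$ as above, and let $\cB$ be the basin of the cycle. Put $n=pq$, $F=f^{\circ n}$, and
$$\rho=\frac1q\Big(\frac{q+1}2-\frac1{2\pi i}\oint_{z_0}\frac{dz}{z-F(z)}\Big),\qquad R=e^{4\pi^2\re\rho}.$$
Thus $q\rho$ is the r\'esidu it\'eratif of $F$. The cycle is \emph{parabolic-attracting}, \emph{-indifferent} or \emph{-repelling} according as $R<1$, $R=1$ or $R>1$.

Fix a repelling petal at $z_0$. Its inverse Fatou coordinate extends to an entire function $\psi$ with $\psi(\zeta+1)=F(\psi(\zeta))$. For large $\im\zeta$, the $F$-orbit of $\psi(\zeta)$ enters a certain attracting petal. The Fatou coordinate $\phi$ of this petal extends, by $\phi\circ F=\phi+1$, to the set $\cB_0$ of points whose $F$-orbit enters it. The map $\e\circ\phi$ then extends to $\Phi:\cB\to\C^*$ with $\Phi\circ f=\Phi$. The fibers of $\Phi$ are the grand orbits in $\cB$.

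Let $\cA$, $\cJ$, $\cD$ be the images under $\e\circ\psi^{-1}$ of the basin of infinity, the Julia set and $\cB$, with $0$ and $\infty$ added to $\cD$. Put $\cK=\hC\setminus\cA$. The \emph{horn map} $h:\cD\to\hC$ is defined by $h\circ\e=\Phi\circ\psi$, $h(0)=0$, $h(\infty)=\infty$. It has no other zeros or poles. Let $D$ and $D'$ be the components of $\cD$ containing $0$ and $\infty$.

We use the following standard facts; see \cite{BE,Shi}, and for (H3) also the proof of the landing theorem for parabolic points in \cite[\S18]{Mil} and \cite[Lemma 4.1]{IM}.
\begin{itemize}
\item[(H1)] The product of the multipliers of $h$ at $0$ and $\infty$ has modulus $R$.
\item[(H2)] The map $h$ is a covering over the complement in $\C^*$ of the points $\Phi(c)$, where $c\in\cB$ is critical. For $h|_D$ and $h|_{D'}$, only the critical points in the immediate basin need to be counted.
\item[(H3)] The set $\cA$ is a non-empty finite union of disjoint essential annuli of modulus $\pi/(n\ln d)$. Their core curves correspond to distinct external rays landing at $z_0$.
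\end{itemize}
Since $\cJ=\partial\cA$, the set $\cJ$ is a finite union of essential continua, and $D,D'$ are simply connected.

Unless stated otherwise, we normalize so that $\phi(\psi(\zeta))-\zeta\to0$ as $\im\zeta\to+\infty$. Then $h'(0)=1$, and $\lambda$ is admissible if and only if
$$1\leq|\lambda|\leq R.$$
Condition (3) of Theorem~\ref{thm_main} does not depend on the normalization. Conjugating $f$ by $z\mapsto\bar z$ exchanges the two ends of each cylinder.

\begin{lemma}\label{lem_essential}
No component of $\cD$ other than $D$ and $D'$ contains an essential continuum.
\end{lemma}
\begin{proof}
Such a component would contain an essential Jordan curve with an annulus of $\cA$ on each side. Lifting by $\e$ and applying $\psi$, we get an $F$-invariant curve $\gamma$ in a periodic Fatou component. It runs from $z_0$ to a point $z_1$ of the parabolic cycle. It lies between two external rays that land at $z_0$ in the same repelling direction. Their sector contains no attracting direction of $z_0$, so $z_1\neq z_0$.

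The curves $f^{\circ i}(\gamma)$, $0\leq i<n$, lie in distinct Fatou components. They yield a graph in the filled Julia set with $p$ vertices, $n\geq p$ edges and no loops. This graph contains a Jordan curve with at least two edges. The inside of that curve lies in the Fatou set and meets two different Fatou components, which is absurd.
\end{proof}

Suppose now that $f=z+a_2z^2+\dots$ has non-negative coefficients, $a_2>0$ and $z_0=0$. In the \emph{real normalization}, $\phi$ and $\psi$ commute with complex conjugation. Both multipliers of $h$ then have modulus $\sqrt R$, so
\begin{equation}\label{eq_adm}
\e(\sigma)\text{ is admissible}\iff|\im\sigma|\leq\pi\rho.
\end{equation}
The positive real axis escapes, so $\cA$ contains the unit circle. Let $y$ be the largest number with $\e(\{|\im\zeta|<y\})\subset\cA$.

\begin{lemma}\label{lem_round}
$\displaystyle\max\Big(\frac{\pi}{2\ln d}-\frac{\ln2}{\pi},\ \frac1{\pi\sqrt d}\Big)<y\leq\frac{\pi}{2\ln d}$.
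\end{lemma}
\begin{proof}
The upper bound follows from (H3). Let $M(r)/2\pi$ be the modulus of $\D\setminus[0,r]$. We have $\ln(1/r)<M(r)<\ln(4/r)$ and $M(r)M(\frac{1-r}{1+r})=\pi^2/2$ \cite[Chapter II]{LV}. Apply Gr\"otzsch's theorem to the inner half of the annulus containing the unit circle. It gives $M(e^{-2\pi y})\geq\pi^2/\ln d$, and hence the first lower bound. It also gives $M(\tanh\pi y)\leq\frac12\ln d$, so $\pi y>\tanh\pi y>d^{-1/2}$.
\end{proof}

\section{Perturbation of Parabolic Cycles}\label{sec_perturb}

We need the following form of the parabolic implosion theorem of Douady, Lavaurs and Shishikura; see \cite{Dou,Lav}, and for $q>1$ see \cite[\S7 and Appendix]{Shi} or \cite{Oud}.

\begin{proposition}[Parabolic Implosion]\label{prop_implosion}
There are $\delta\in\R$ and $\ell\in\mathbb Z$, depending only on $p$ and the multiplier of the cycle, with the following property. Let $g_k\to f$ be polynomials of degree $d$, and let $z_k\to z_0$ be fixed by $g_k^{\circ p}$. Write $(g_k^{\circ n})'(z_k)=\e(\alpha_k)$ with $\alpha_k\to0$. If the integers $N_k\to+\infty$ satisfy
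$$N_k-\frac1{q\alpha_k}+\delta\longrightarrow\sigma\in\C,$$
then $g_k^{\circ(nN_k+\ell)}\to\psi(\phi+\sigma)$ locally uniformly on $\cB_0$.
\end{proposition}

The next lemma is the argument of \cite{IM} in general form.

\begin{lemma}\label{lem_necessary}
Suppose that $f$ is a limit of maps $g_k\in\cC$ with no attracting or parabolic cycle in $\C$. Then there is an admissible $\lambda$ such that $\lambda\Phi(c)\in\cK$ for all critical points $c\in\cB$.
\end{lemma}
\begin{proof}
The $q+1$ fixed points of $g_k^{\circ n}$ near $z_0$ are simple. They consist of a fixed point $z_k$ and a $q$-cycle of $g_k^{\circ p}$. Let $\e(\alpha_k)$ and $\e(\beta_k)$ be their multipliers under $g_k^{\circ n}$, with $\alpha_k,\beta_k\to0$. The sum of the fixed point indices is continuous, and $\frac1{1-\e(\alpha)}=-\frac1{2\pi i\alpha}+\frac12+o(1)$. Hence
$$\frac1{q\alpha_k}+\frac1{\beta_k}\longrightarrow2\pi i\rho.$$
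Both terms on the left have non-negative imaginary part, so these imaginary parts are bounded. After passing to a subsequence, and conjugating by $z\mapsto\bar z$ if necessary, $\re(1/\alpha_k)\to+\infty$ and Proposition~\ref{prop_implosion} applies with $-2\pi\re\rho\leq\im\sigma\leq0$. Thus $\lambda=\e(\sigma)$ is admissible.

If $\lambda\Phi(c)\in\cA$, then suitable iterates of a critical point of $g_k$ converge to a point in the basin of infinity of $f$. This critical point escapes for large $k$, a contradiction.
\end{proof}

For the rest of this section and in the next, $f$ is as in Theorem~\ref{thm_main}, with critical points $c_1,c_2$ and $v_j=\Phi(c_j)$.

\subsection*{The parabolic curve}
Let $\cX$ be the affine surface of pairs $(g,z)$, where $g$ is a monic centered cubic with marked critical points and $g^{\circ p}(z)=z$. Each component of $\cX$ projects onto the space of cubics, and $z^3$ has no indifferent cycle. Hence the set $X\subset\cX$ on which $(g^{\circ p})'(z)=(f^{\circ p})'(z_0)$ is an affine curve. Its components are unbounded, so none of them lies over $\cC$.

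Parametrize a small branch of $X$ at $(f,z_0)$ injectively by $s\in\D$, and denote the polynomials by $f^s$, with $f^0=f$. The cycle stays non-degenerate and both critical points stay in its basin. The normalized Fatou coordinates can be chosen holomorphic in $s$, and then so are $h_s$ and $v_j(s)$. The family is $J$-stable \cite[Theorem 4.2]{McM}. The motion of the Julia set commutes with the dynamics, so it induces a holomorphic motion $x\mapsto x(s)$ of $\cJ$.

By taking the branch small, we arrange the following near every $s\neq0$. First, $X$ is smooth with local coordinate $s$. Second, the parametrization extends to a holomorphic map $(s,u)\mapsto(g,z)\in\cX$, for $u$ near $0$, such that
\begin{equation}\label{eq_unfold}
(g^{\circ n})'(z)=\e(u^m)
\end{equation}
for some $m\geq1$. Indeed, away from finitely many points, the normalization of $\cX$ and the preimage of $X$ in it are smooth, this preimage maps locally isomorphically to $X$, and $\log(g^{\circ n})'(z)$ vanishes along it to a locally constant order.

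We will use the following deformation. Let $\chi$ be a quasi-conformal map of the attracting cylinder of some $f^s$, fixing the ends. Pull its Beltrami form back by $\Phi$, extend it by zero, and integrate it by $\Theta(z)=z+o(1)$. Then $\Theta f^s\Theta^{-1}$ defines a point of $X$. Its projection to the attracting cylinder is a constant multiple of $\chi\circ\Phi\circ\Theta^{-1}$, so its ratio $v_1/v_2$ is $\chi(v_1)/\chi(v_2)$.

It follows that $v_1(s)/v_2(s)$ is not constant. Indeed, the deformation excludes any constant other than $1$. The constant $1$ would give a relation $g^{\circ i}(c_1)=g^{\circ j}(c_2)$ on a component of $X$, and this component would lie over $\cC$.

\begin{lemma}[Two Relations Cannot Persist]\label{lem_rigid}
Let $\lambda(s)\neq0$ be holomorphic on a disk in $\D$, and put $H_s=\lambda(s)h_s$ and $u_j(s)=\lambda(s)v_j(s)$. At most one of the following four relations holds identically in $s$:
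\begin{itemize}
\item for $j=1$ or $j=2$: $H_s^{\circ k}(u_j(s))=x(s)$, for some $k\geq0$ and $x\in\cJ$;
\item at $0$ or at $\infty$: the multiplier of $H_s$ is a constant of modulus one.
\end{itemize}
\end{lemma}
\begin{proof}
We adapt the argument of \cite{Eps}. Suppose that two relations hold, of which $\nu\in\{0,1,2\}$ concern ends; call these ends \emph{marked}. Let $Y_s$ consist of $0$, $\infty$ and the finite orbits occurring in the two relations. Put $P_s=Y_s\cup\{u_1(s),u_2(s)\}$. Choose $s_0\neq0$ at which the points of $P_s$ do not collide, $v_1\neq v_2$ and $(v_1/v_2)'\neq0$. We omit the subscript at $s_0$. Note that $|P|\leq|Y|+\nu$.

Extend the motion $w\mapsto w(s)$ of $P$ by $\chi_s=\mathrm{id}+\sum_{w\in P\cap\C^*}(w(s)-w)b_w$, where the $b_w$ are bump functions with small disjoint supports in $\C^*$. Deform $f^{s_0}$ by $\chi_s$, acting in the coordinate $\lambda(s_0)\Phi$. Since $v_1/v_2$ is a local coordinate on $X$, the result is $f^s$. The conjugacy induces a quasi-conformal map $\tilde\chi_s$ of the repelling cylinder. It is holomorphic in $s$, extends the motion of $\cJ$, and satisfies
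$$H_s\circ\tilde\chi_s=\chi_s\circ H.$$
Let $\xi,\tilde\xi$ be the derivatives of $\chi_s,\tilde\chi_s$ at $s_0$. They are continuous vector fields, and $\bar\partial\tilde\xi$ equals $H^*\bar\partial\xi$ on $\cD$ and zero elsewhere.

We have $\tilde\chi_s=\chi_s$ on $Y$. This is clear at the ends and on $\cJ$. For any other $w\in Y$, the point $\tilde\chi_s^{-1}(w(s))$ moves continuously in the discrete set $H^{-1}(H(w))$, so it equals $w$. Thus $\xi-\tilde\xi$ vanishes on $Y$. Near a marked end, $\chi_s=\mathrm{id}$ and $\tilde\chi_s=H_s^{-1}\circ H$ is tangent to the identity, so there $\xi-\tilde\xi$ is holomorphic and vanishes to second order.

Let $Q$ be the space of meromorphic quadratic differentials with poles only in $Y$, at most double at the marked ends and at most simple elsewhere. Let $Q(P)$ be the space of those with at most simple poles, all in $P$. Then
$$\dim Q=|Y|+\nu-3\geq|P|-3=\dim Q(P).$$
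For $\omega\in Q$, the push-forward $H_*\omega$ is holomorphic off $P$ by (H2). Apart from the contributions of the local inverse branches fixing the marked ends, it is integrable. These branches preserve the leading coefficient of a double pole. Hence $\omega-H_*\omega\in Q(P)$. By Stokes' formula,
\begin{equation}\label{eq_pairing}
\int(\omega-H_*\omega)\,\bar\partial\xi=\int\omega\,\bar\partial(\xi-\tilde\xi)=0 .
\end{equation}

Suppose that $\omega=H_*\omega$. Let $\Delta$ be the union of the $\epsilon$-disks at the marked ends, and $\Delta'$ its image under the local inverse branches. Then $\int_{\hC\setminus\Delta}|\omega|\leq\int_{\cD\setminus\Delta'}|\omega|$. Since the multipliers have modulus one, this gives
$$\int_{\cA}|\omega|\leq\int_{\Delta\setminus\Delta'}|\omega|=O(\epsilon),$$
so $\omega=0$. Therefore $\omega\mapsto\omega-H_*\omega$ is injective, and hence onto $Q(P)$.

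We may thus take $\omega-H_*\omega=dw^2/(w(w-u_1)(w-u_2))$ in \eqref{eq_pairing}. Computing residues gives $u_1'/u_1=u_2'/u_2$ at $s_0$, contrary to $(v_1/v_2)'\neq0$.
\end{proof}

Put $w_{j,1}(\lambda)=\lambda v_j$, and $w_{j,k+1}(\lambda)=\lambda h(w_{j,k}(\lambda))$ where this is defined. The \emph{landing set} $L_j$ consists of the $\lambda\in\C^*$ such that, for some $k$, the function $w_{j,k}$ is defined and non-constant near $\lambda$ and $w_{j,k}(\lambda)\in\cJ$. In particular $\cJ/v_j\subset L_j$.

\begin{proposition}\label{prop_two}
If $L_1\cap L_2\neq\emptyset$, or if $L_1\cup L_2$ meets one of the circles $|\lambda|=1$ and $|\lambda|=R$, then $f\in\Supp$.
\end{proposition}
\begin{proof}
Write $w_{j,k}(s,\lambda)$ for the functions associated with $f^s$.

\emph{Case 1: $\lambda_0\in L_1\cap L_2$.} Then $(0,\lambda_0)$ solves a system
$$w_{j,k_j}(s,\lambda)=x_j(s),\qquad j=1,2,$$
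with $x_j\in\cJ$. Neither equation holds identically on $\{s=0\}$. A curve of solutions through $(0,\lambda_0)$ would therefore contain a graph $\lambda=\lambda(s)$, which Lemma~\ref{lem_rigid} forbids. So the solution is isolated, and it persists when the $x_j$ are moved slightly in $\cJ$.

Move them so that $x_j(s)=\e(\zeta_j(s))$, where $\psi_s(\zeta_j(s))$ is a repelling periodic point and $\psi_s'(\zeta_j(s))\neq0$. We obtain an isolated solution $(s_*,\e(\sigma_*))$ arbitrarily close to $(0,\lambda_0)$. We can ensure $s_*\neq0$: once $x_1$ is chosen, only finitely many $x_2$ give a nearby solution with $s=0$.

For $(s,\sigma)$ near $(s_*,\sigma_*)$ and large $N$, let $g_N(s,\sigma)$ be the polynomial in \eqref{eq_unfold} with $u=(q(N+\delta-\sigma))^{-1/m}$. Apply Proposition~\ref{prop_implosion} $k_j$ times. We get integers $m_{j,N}$ such that
$$g_N^{\circ m_{j,N}}(c_j)\longrightarrow\psi_s\Big(\frac1{2\pi i}\log w_{j,k_j}(s,\e(\sigma))\Big),$$
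where the argument of $\psi_s$ is taken near $\zeta_j(s)$. The convergence is locally uniform in $(s,\sigma)$, because the proposition holds for arbitrary sequences.

Consider the two equations saying that $g_N^{\circ m_{j,N}}(c_j)$ is the continuation of the repelling point $\psi_s(\zeta_j(s))$. They converge to a system with an isolated zero at $(s_*,\sigma_*)$. By Rouch\'e's theorem in $\C^2$, they have solutions tending to this zero. These are Misiurewicz polynomials tending to $f^{s_*}$. Since $s_*$ is arbitrarily small, $f\in\Supp$.

\emph{Case 2: $\lambda_0\in L_j$ lies on one of the circles.} By the symmetry between the ends, we may assume $\lambda_0=\e(\sigma_*)$ with $\sigma_*$ real. By Lemma~\ref{lem_rigid}, $s=0$ is an isolated solution of $w_{j,k}(s,\lambda_0)=x(s)$. Moving $x$ as before gives an isolated solution $s_*\neq0$. We then get a relation saying that $c_j$ lands on a repelling cycle of $g_N(s,\sigma)$, whose restriction to $\sigma=\sigma_*$ has isolated solutions $s_N\to s_*$.

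This relation defines a curve through $(s_N,\sigma_*)$. Along a branch of it, the multiplier of the marked cycle is not constant, and it has modulus one at $(s_N,\sigma_*)$. So the family on this branch is not $J$-stable there. Since $c_j$ is passive on the branch, the other critical point is active \cite[Theorem 4.2]{McM}. By Montel's theorem it lands on a repelling cycle at arbitrarily close parameters of the branch. These are Misiurewicz, and again $f\in\Supp$.
\end{proof}

\section{Proof of Theorem~\ref{thm_main}}\label{sec_main}

The implication $(1)\Rightarrow(2)$ is clear, and $(2)\Rightarrow(3)$ is Lemma~\ref{lem_necessary}. \emph{Throughout this section we assume that $f\notin\Supp$}, and we show that (3) fails. By Proposition~\ref{prop_two},
\begin{equation}\label{eq_disjoint}
L_1\cap L_2=\emptyset,\qquad|\lambda|\notin\{1,R\}\ \text{ for }\lambda\in L_1\cup L_2.
\end{equation}

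Let $\Omega_{j,1}=D/v_j$, and let $\Omega_{j,k+1}$ be the component containing $0$ of
$$\{\lambda\in\Omega_{j,k}:w_{j,k+1}(\lambda)\in D\}.$$
On $\Omega_{j,k}$, the function $w_{j,k+1}(\lambda)=v_j\lambda^{k+1}+\dots$ is holomorphic and vanishes only at $0$. Since $D$ is simply connected, a function that is holomorphic on a closed Jordan disk and maps its boundary into $D$ maps the whole disk into $D$. Hence the $\Omega_{j,k}$ are simply connected. Each $\partial\Omega_{j,k}$ is an essential continuum, and by induction it lies in $L_j$.

\begin{lemma}\label{lem_disk}
\begin{enumerate}
\item A domain containing $0$ and contained in $\Omega_{j,k}$ for all $k$ lies in $\D$.
\item If $\overline\D\subset\Omega_{j,1}$, then $\overline\D\subset\Omega_{j,k}$ for all $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On such a domain the $w_{j,k}$ are uniformly bounded and vanish to order $k$ at $0$, so they tend to $0$. For $\lambda\neq0$ they are non-zero and $w_{j,k+1}/w_{j,k}\to\lambda$. Thus $|\lambda|\leq1$.

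(2) Suppose $\overline\D\subset\Omega_{j,k}$. By the minimum principle for $w_{j,k+1}/\lambda^{k+1}$, at some point of the unit circle $w_{j,k+1}$ lies in $\overline{\D}_{|v_j|}\subset D$. By \eqref{eq_disjoint}, the image of the circle misses $\cJ$. So it lies in $D$, and so does the image of $\overline\D$.
\end{proof}

\begin{lemma}[Consecutive Boundaries Touch]\label{lem_touch}
The critical points can be numbered so that $c_1$ is in the immediate basin, $\overline\D\subset\Omega_{1,1}$, and
$$\partial\Omega_{1,k}\cap\partial\Omega_{1,k+1}\neq\emptyset\quad\text{for all }k\geq1.$$
\end{lemma}
\begin{proof}
The domains $D/v_1$ and $D/v_2$ contain $0$ and have disjoint connected boundaries. So one of them, $B_{\rm in}$, is relatively compact in the other, $B_{\rm out}$. Let $S=\{0,v_1,v_2\}$. For non-zero $\lambda\in B_{\rm out}\cup\overline\D$, put $U_\lambda=D/\lambda$, and let $V_\lambda\subset D$ be the component of $h^{-1}(U_\lambda)$ containing $0$. It is simply connected. Note that $v_j\in U_\lambda$ if and only if $\lambda\in D/v_j$.

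\emph{Step 1: choice of the numbering.} Fix a disk $\Delta$ centered at $0$, contained in all $U_\lambda$ and missing $v_1,v_2$. By (H2), the component of $h^{-1}(\Delta)$ containing $0$ maps isomorphically to $\Delta$. Choose $b_0\neq0$ in this component, and put $b=h(b_0)$. The set $O_\lambda=V_\lambda\cap h^{-1}(b)$ is the monodromy orbit of $b_0$ under the image $G_\lambda$ of $\pi_1(U_\lambda\setminus S,b)$ in $\pi_1(\C\setminus S,b)$.

If $\lambda\in B_{\rm in}$, then $G_\lambda$ is the whole group. If $\lambda\notin B_{\rm out}$, then $O_\lambda=\{b_0\}$. On the connected set $B_{\rm out}\setminus B_{\rm in}$, the set $U_\lambda\cap S$ is constant. There $G_\lambda$ can be computed in any Jordan domain that is relatively compact in $U_\lambda$ and contains $b$ and $U_\lambda\cap S$. One such domain serves for all nearby $\lambda$, so $G_\lambda$ is constant on $B_{\rm out}\setminus B_{\rm in}$.

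If $O_\lambda=\{b_0\}$, the branch of $h^{-1}$ fixing $0$ extends to a univalent map $U_\lambda\to D$. This map is not onto, because $h|_D$ is unbounded by (H2). The Schwarz lemma then gives $|\lambda|>1$.

It follows that $\{0\}\cup\{\lambda:O_\lambda\neq\{b_0\}\}$ is one of $B_{\rm in}$, $B_{\rm out}$, and contains $\overline\D$. Number the critical points so that it is $D/v_1=\Omega_{1,1}$. Moreover, there is a point $b_1\neq b_0$ that belongs to $O_\lambda$ for all non-zero $\lambda\in\Omega_{1,1}$. If $c_1$ were outside the immediate basin, then $h|_D$ would be unbranched over $v_1$, and the set above would be $D/v_2$. So $c_1$ is in the immediate basin.

\emph{Step 2: a winding number.} Let $T$ be the component of $h^{-1}(\Delta)$ containing $b_1$. Then $T\subset V_\lambda$ for all non-zero $\lambda\in\Omega_{1,1}$. It covers $\Delta\setminus\{0\}$ and avoids a neighborhood of the only zero of $h$. So $T$ is not relatively compact in $D$.

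We now drop the index $j=1$. Suppose that $\overline{\Omega_{k+1}}\subset\Omega_k$. Then $w_k(\overline{\Omega_{k+1}})$ is compact in $D$, so it misses some $x\in T$. For $\lambda\in\partial\Omega_{k+1}$ we have $h(w_k(\lambda))\in\partial U_\lambda$, so $w_k(\lambda)\notin V_\lambda$. Define
$$I(\lambda)=\int_0^x\frac{dw}{w-w_k(\lambda)},$$
integrating along a path in $V_\lambda$. The choice of path does not matter, since $V_\lambda$ is simply connected. One path serves for all nearby $\lambda$, so $I$ is continuous.

Thus $1-x/w_k=e^{I}$ has a continuous logarithm on $\partial\Omega_{k+1}$, and hence on a neighborhood of it. But in $\Omega_{k+1}$ this function has a pole at $0$ and no zeros. This contradicts the argument principle, applied to a Jordan curve surrounding $0$ and close to $\partial\Omega_{k+1}$.
\end{proof}

We keep this numbering, and put
$$\Gamma=\bigcup_{k\geq1}\partial\Omega_{1,k}\subset L_1,\qquad E=\Gamma\cup\partial\D.$$

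\begin{lemma}\label{lem_position}
\begin{enumerate}
\item The set $\Gamma$ is connected and its closure meets $\partial\D$. The set $E$ is connected and disjoint from $L_2$.
\item An essential continuum in $L_2$ that meets $\overline D/v_1$ lies in $\D$.
\item We have $\overline\D\subset D/v_1$ and $\overline D/v_2\subset\D$. In particular $|v_1|<|v_2|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma~\ref{lem_touch}, $\Gamma$ is connected. It misses $\overline\D$ by Lemma~\ref{lem_disk}(2), and meets $\D_r$ for every $r>1$ by Lemma~\ref{lem_disk}(1). The rest follows from \eqref{eq_disjoint}.

(2) The continuum misses $E$, so it lies in $D/v_1$. It therefore misses the connected set $E\cup(\hC\setminus(D/v_1))$, which contains $\partial\D$ and $\infty$. Being essential, it lies in $\D$.

(3) The first inclusion is in Lemma~\ref{lem_touch}. If $\partial D/v_2$ meets $\overline D/v_1$, the second follows from (2). Otherwise $\overline\D\subset D/v_1\subset\Omega_{2,1}$. Then every $\Omega_{2,k}$ contains $\overline\D$ by Lemma~\ref{lem_disk}(2). By (1) it contains $E$, and hence $D/v_1$. This contradicts Lemma~\ref{lem_disk}(1).
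\end{proof}

The same arguments apply at the end $\infty$, where the circle $|\lambda|=R$ replaces the unit circle. By part (3), the critical value singled out there is the one of \emph{larger} modulus, namely $v_2$. So we obtain a connected set $\Gamma'\subset L_2$ that contains $\partial D'/v_2$ and accumulates on $|\lambda|=R$. The set $E'=\Gamma'\cup\{|\lambda|=R\}$ is connected and disjoint from $L_1$. Furthermore,
\begin{equation}\label{eq_infty}
\{|\lambda|\geq R\}\subset D'/v_2,\qquad\overline{D'}/v_1\subset\{|\lambda|>R\},
\end{equation}
and $c_2$ also lies in the immediate basin.

\begin{lemma}\label{lem_escape}
If $R>1$, then $\overline D/v_1$ and $\overline{D'}/v_2$ are disjoint, and each of $v_2E$ and $v_1E'$ lies in a component of $\cA$.
\end{lemma}
\begin{proof}
If the two sets meet, then $\partial D'/v_2$ meets $\overline D/v_1$, so it lies in $\D$ by Lemma~\ref{lem_position}(2). Since $\Gamma'$ is connected and misses $\partial\D$, we get $\Gamma'\subset\D$. This is impossible, as $\Gamma'$ accumulates on $|\lambda|=R>1$.

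The connected set $v_2E$ misses $\cJ$ and contains an essential circle. By Lemma~\ref{lem_essential}, it lies in $D$, in $D'$ or in a component of $\cA$. Lemma~\ref{lem_position}(3) excludes $D$. The first assertion excludes $D'$, because $\partial D/v_1\subset E$. The case of $v_1E'$ is symmetric.
\end{proof}

\begin{lemma}\label{lem_indifferent}
$R\neq1$.
\end{lemma}
\begin{proof}
Suppose that $R=1$. By Lemma~\ref{lem_position}(3) and \eqref{eq_infty}, we have $v_1\in D$, $v_2\in D'$ and $|v_1|<|v_2|$. These properties persist for $f^s$ with $s$ small, and also $f^s\notin\Supp$. By Lemma~\ref{lem_rigid} with $\lambda\equiv1$, the multiplier of $h_s$ at $\infty$ is not constant. So some of these $f^s$ have $R>1$, and they violate the first assertion of Lemma~\ref{lem_escape}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We must show that the compact set
$$Z=\{\lambda:1\leq|\lambda|\leq R,\ \lambda v_1\in\cK,\ \lambda v_2\in\cK\}$$
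is empty. Suppose that it is not. Then $R>1$ by Lemma~\ref{lem_indifferent}, and $Z$ misses both boundary circles by Lemma~\ref{lem_escape}. So at a point $\lambda\in\partial Z$, one of the $\lambda v_j$ lies in $\cJ$. By the symmetry between the ends, assume that $\lambda v_2\in\cJ$.

Let $C\subset\cJ/v_2$ be an essential continuum containing $\lambda$. By \eqref{eq_disjoint}, $v_1C$ misses $\cJ$. It meets $\cK=\cJ\cup\cD$, so it lies in $D$ or in $D'$ by Lemma~\ref{lem_essential}. In the first case $|\lambda|<1$ by Lemma~\ref{lem_position}(2). In the second case $|\lambda|>R$ by \eqref{eq_infty}. Both contradict $\lambda\in Z$.
\end{proof}

\section{Proof of Theorem~\ref{thm_real}}\label{sec_real}

We recall some facts from \cite[\S2]{IM}. For $0<a<\sqrt3$, the Julia set of $f_a$ is a Jordan curve and $\rho=1-1/a^2<2/3$. In the real normalization we can take $v_1=\e(it/2)$ and $v_2=\e(-it/2)$, where $t>0$ is the critical Ecalle height. The map $t\mapsto a(t)$ is a decreasing real-analytic bijection from $(0,\infty)$ to $(0,\sqrt3)$.

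Only one external ray lands at $0$, so $\cA$ is a single annulus. Let $K^+\ni0$ and $K^-\ni\infty$ be the components of $\cK$. They are symmetric in the unit circle, and the circle $|w|=r$ meets $K^+$ exactly when $r\leq e^{-2\pi y}$. Both $\rho$ and $y$ are continuous in $t$. Consider the relatively closed sets
$$T_1=\{t>0:t\leq2\pi\rho(t)-2y(t)\},\qquad T_2=\{t>0:t\geq2y(t)\}.$$

\begin{lemma}\label{lem_real}
We have $f_{a(t)}\in\Supp$ if and only if $\rho(t)\geq0$ and $t\in T_1\cup T_2$.
\end{lemma}
\begin{proof}
Suppose that $f_{a(t)}\in\Supp$. By Theorem~\ref{thm_main} and \eqref{eq_adm}, there is $\sigma$ with $|\im\sigma|\leq\pi\rho$ and $|\im\sigma\pm t/2|\geq y$. If the two numbers $\im\sigma\pm t/2$ have the same sign, then $t\in T_1$. Otherwise $t\in T_2$.

Conversely, let $t\in T_2$ and $\rho\geq0$. There is a real $\sigma$ with $\e(\sigma)v_1\in K^+$, and by symmetry $\e(\sigma)v_2\in K^-$. So Theorem~\ref{thm_main} applies. If $t\in T_1$, then $\rho>0$, and there is $\sigma$ with $\im\sigma=\pi\rho$ and $\e(\sigma)v_2\in K^+$. The end $0$ is indifferent for $\e(\sigma)h$. By Lemma~\ref{lem_escape}, this cannot happen for a map outside $\Supp$.
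\end{proof}

\begin{lemma}[Monotonicity]\label{lem_monotone}
If $t\in T_1$, then $(0,t]\subset T_1$. If $t\in T_2$, then $[t,\infty)\subset T_2$.
\end{lemma}
\begin{proof}
We use Harnack's inequality in the following form: if $u\geq0$ is harmonic on $\HH$, then $u(is)/s$ is non-increasing in $s>0$.

Let $G:\HH\to\C\setminus\{0,1\}$ be locally univalent and map the positive imaginary axis onto $(0,1)$. Extend the motion of $\{0,G(\tau),1,\infty\}$ to the sphere by S{\l}odkowski's theorem \cite{Slo}, and apply the deformation of Section~\ref{sec_perturb} to $f_{a(t)}$. We obtain a holomorphic family over $\HH$ of quasi-conformal conjugates of $f_{a(t)}$, with $v_1/v_2=G(\tau)$. In particular $v_1/v_2$ is a local coordinate at $a(t)$. By analytic continuation, the map at $\tau=is$ is $f_{a(t')}$ with $e^{-2\pi t'}=G(is)$. Let $x\in\cJ$ be a point of largest modulus in $K^+$ for $f_{a(t)}$, and let $x^*\in K^-$ be its mirror image. Both move holomorphically with $\tau$.

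Let $t\in T_2$, and take $G=\e$. The annulus $\cA$ has modulus $\pi/\ln3>1/2$, so it contains a circle centered at $0$ by Teichm\"uller's theorem. Hence $u=\ln|x^*/x|$ is positive and harmonic on $\HH$. We have $u(it)=4\pi y(t)\leq2\pi t$. For $t'>t$ we get $4\pi y(t')\leq u(it')\leq2\pi t'$, so $t'\in T_2$.

For $T_1$ we return to the normalization $h'(0)=1$. Then $t\in T_1$ says that $K^+$ has a point of modulus at least $|v_2|$. Let
\begin{equation}\label{eq_koebe}
\kappa(z)=\frac{4z}{(1+z)^2},
\end{equation}
which maps $\D$ conformally onto $\C\setminus[1,\infty)$. Take $G=\kappa\circ\e$. The simply connected domain $v_2\kappa(\D_{|\e(\tau)|})$ contains neither $v_1$ nor $v_2$. So $h^{-1}$ extends to it, and $\rad D\geq4|v_2\e(\tau)|$. By Koebe's $1/4$-theorem, the harmonic function
$$u(\tau)=\ln|x/v_2|+2\pi\im\tau$$
is non-negative. If $t\in T_1$ corresponds to $\tau=is$, then $u(is)\geq2\pi s$. Hence $u(is')\geq2\pi s'$ for all $s'<s$. Since $e^{\pi t}=\cosh\pi s$, this says that $(0,t]\subset T_1$.
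\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_real}]
By Lemma~\ref{lem_round}, $2.418<2y<2.86$. Also $2\pi\rho<4\pi/3<4.189$, and $2\pi\rho\to4\pi/3$ as $t\to0$. With Lemma~\ref{lem_monotone}, this shows that $T_1=(0,t_1]$ and $T_2=[t_2,\infty)$, where
\begin{equation}\label{eq_thresholds}
t_1=\max\{t:t+2y(t)=2\pi\rho(t)\},\qquad t_2=\min\{t:t=2y(t)\}
\end{equation}
satisfy the stated bounds.

In the normalization $h'(0)=1$ with $\psi$ real, we have $|v_1|=e^{-2\pi(\pi\rho+t/2)}$. The branch of $h^{-1}$ fixing $0$ maps $\D_{|v_1|}$ onto a proper subset of $D$. So $|v_1|<\rad D\leq e^{-2\pi y}$, that is, $\pi\rho>y-t/2$. At $t=t_2$ this gives $\rho>0$, so $a(t_2)>1$.

Lemma~\ref{lem_real} now proves the theorem for $a<\sqrt3$. For $a=\sqrt3$ we have $v_1=v_2$, and Proposition~\ref{prop_two} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm_period}}\label{sec_period}

By Lemma~\ref{lem_escape}, for a parabolic-repelling map outside the support a copy of $E$ fits in an annulus of modulus $\pi/(n\ln3)$. To bound $n$, we show that $E$ has a definite size. Let $f$ be as in Theorem~\ref{thm_main}, and consider the increasing function
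$$\beta(\epsilon)=4\pi\sqrt\epsilon\ \frac{1+5\epsilon}{1+4\epsilon},\qquad\epsilon\geq0.$$

\begin{lemma}\label{lem_model}
Let $U\subsetneq\C$ be a simply connected domain with $0,v_1\in U$ and $v_2\notin U$. Let $\gamma:U\to\D$ be a Riemann map fixing $0$. Then there is $\epsilon\geq0$ such that
$$\rad D\geq e^{-2\pi^2\epsilon}\rad U\qquad\text{and}\qquad|\gamma(v_1)|\leq e^{-\beta(\epsilon)}.$$
\end{lemma}
\begin{proof}
Lift $\gamma$ to $\tilde\gamma:\e^{-1}(U)\to\HH$. The components of the completely invariant set $\Phi^{-1}(U)$ are simply connected, by the argument principle applied to $\phi$. This set contains only one critical point, which is simple. Let $W$ be the component containing $\psi(\zeta)$ for large $\im\zeta$. The sets $f^{\circ i}(W)$, $0\leq i<n$, are disjoint, so $F:W\to W$ is proper of degree at most $2$.

The map $\theta=\tilde\gamma\circ\phi:W\to\HH$ satisfies $\theta\circ F=\theta+1$. It identifies two points exactly when some iterate of $F$ does. It is onto, because $F(W)=W$ and any path in $\e^{-1}(U)$ lifts to the attracting petal after a large translation.

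Identify $W$ with $\HH$, with the Denjoy--Wolff point at $\infty$. Then $F$ becomes $B(z)=\alpha z+b-\epsilon/z$, with $\alpha\geq1$, $b\in\R$ and $\epsilon\geq0$. The hyperbolic distance from $\psi(\zeta)$ to $\psi(\zeta+1)$ tends to $0$ as $\im\zeta\to+\infty$, so $\alpha=1$. By the Schwarz lemma for $\theta$, the hyperbolic steps along any one orbit are bounded below, so $b\neq0$. Rescale so that $b=\pm1$. The real attracting Fatou coordinate of $B$ maps $\HH$ onto a half-plane and has the same fibers as $\theta$. Hence $b=1$, and $\theta$ is this Fatou coordinate up to a real constant.

The attracting and repelling Fatou coordinates of $B$ are $z+\epsilon\log z+o(1)$ and $z+\epsilon\log(-z)+o(1)$. So $\im\theta(z)$ is the increasing limit of $\im B^{\circ k}(z)$. If $\epsilon>0$, the critical point $i\sqrt\epsilon$ of $B$ lies over $v_1$, and
$$-\ln|\gamma(v_1)|=2\pi\im\theta(i\sqrt\epsilon)\geq2\pi\im B^{\circ2}(i\sqrt\epsilon)=\beta(\epsilon).$$
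For $\epsilon=0$ this bound is trivial.

Let $\Psi:\HH\to W$ be the inverse repelling Fatou coordinate of $B$, transported to $W$. By the expansions above, $\im(\theta(\Psi(\zeta))-\zeta)\to\pi\epsilon$ as $\im\zeta\to+\infty$. On a high half-plane, $\Psi\circ(\theta\circ\Psi)^{-1}$ and $\psi\circ(\theta\circ\psi)^{-1}$ are right inverses of $\theta$ that conjugate $\zeta+1$ to $F$. At each point they agree after some integer translation, so they coincide by the identity theorem.

Thus $\Psi(\zeta-k)\to z_0$ in the chosen repelling petal as $k\to\infty$, first for large $\im\zeta$, and then locally uniformly on $\HH$ by Vitali's theorem. For large $k$, the formula $\psi^{-1}(\Psi(\zeta-k))+k$ defines a holomorphic map on $\HH$ that commutes with $\zeta+1$. It descends to a map $\iota:\D\to D$ fixing $0$, with $|(\gamma\circ h\circ\iota)'(0)|=e^{-2\pi^2\epsilon}$. Hence $\rad D\geq|\iota'(0)|=e^{-2\pi^2\epsilon}\rad U$.
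\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_period}]
Let $f\notin\Supp$. We saw in Section~\ref{sec_main} that $|v_1|<|v_2|$, that both critical points lie in the immediate basin, and that $R\neq1$. This proves (1)--(3). Assume now that $R>1$; we show that $n\leq10$.

Write $v_1=v_2\kappa(z)$ with $z\in\D$ and $\kappa$ as in \eqref{eq_koebe}. Note that
$$2\pi^2\cdot0.07<\ln4,\qquad\beta(0.07)>3.5.$$
Apply Lemma~\ref{lem_model} to $U=v_2\kappa(\D)$. Here $\rad U=4|v_2|$, whereas $\rad D<|v_2|$ by Lemma~\ref{lem_position}(3). So $\epsilon>0.07$ and $|z|<e^{-3.5}$.

Apply the lemma again, to $U=v_2\kappa(\D_r)$ with $r=e^{3.5}|z|<1$. Now $|\gamma(v_1)|=e^{-3.5}$, so the new $\epsilon$ is less than $0.07$. Therefore
$$\rad D>r|v_2|=\tfrac14e^{3.5}|1+z|^2|v_1|>\tfrac14e^{3.5}(1-e^{-3.5})^2|v_1|>7.7\,|v_1|.$$
For $r_0=1/5.5$ we have $(1+r_0)^2/r_0<7.7$. By Koebe's growth theorem, the image of $\{r_0<|w|<1\}$ under a Riemann map $(\D,0)\to(D,0)$ misses $\overline\D_{|v_1|}$. So the annulus $(D/v_1)\setminus\overline\D$ has modulus at least $\ln(5.5)/2\pi$.

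Both boundary components of this annulus lie in $E$. By Lemma~\ref{lem_escape}, it is contained in $A/v_2$ for a component $A$ of $\cA$. By (H3),
$$n\leq\frac{2\pi^2}{\ln3\cdot\ln5.5}<11.\qedhere$$
\end{proof}

\section{Proof of Theorem~\ref{thm_degree}}\label{sec_degree}

In high degree the annuli of $\cA$ are thin, but there are many critical points. We spread them over the attracting cylinder so that, for every admissible $\lambda$, one of them falls into $\cA$.

\begin{lemma}\label{lem_active}
If $f=z+a_2z^2+\dots$ with $a_2\neq0$, then every critical point $c$ in the basin of $0$ is active.
\end{lemma}
\begin{proof}
The point $c$ is critical for all the maps $sf$, $s\in\C^*$. Let $P$ be an attracting petal of $f$ that is a round disk with $0\in\partial P$. For $0<s<1$, the map $sf$ sends $P$ into itself, and its iterates tend to $0$ there. So $(sf)^{\circ k}(c)\to0$ for real $s<1$ near $1$. If $c$ were passive, this would hold for all complex $s$ near $1$. For $|s|>1$ the orbit must then land on $0$. Hence $(sf)^{\circ k}(c)\equiv0$ for some $k$, which fails at $s=1$.
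\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_degree}]
By Lemma~\ref{lem_active} and openness of the other conditions, it suffices to find one map outside $\Supp$ for which $a_2\neq0$, $\re\rho>0$, and all critical points lie in the basin of $0$. For $d=3$ this is \cite[Theorem 1]{IM}. Let $d\geq4$, and put
$$f_*(z)=z(1+z)^{d-1}.$$
Here $\rho=\frac{d}{2(d-1)}$, so $0<\pi\rho<2.1$. The critical point $-1/d$ lies in the basin of $0$. The other critical point, $-1$, has multiplicity $d-2$ and maps to $0$. We use the real normalization for $f_*$.

\emph{Step 1: choice of heights.} By Lemma~\ref{lem_round}, $y$ exceeds $0.75$, $0.58$, $0.359$ and $0.16$ for $d$ at most $5$, $7$, $15$ and $60$ respectively. For $d>60$ we have $(d-2)y>(d-2)/(\pi\sqrt d)>2.4$. In all cases,
$$\max(3,d-2)\cdot y>2.1 .$$
So there are $y'<y$ and real numbers $\eta_1=0,\eta_2,\dots,\eta_{d-1}$ such that
\begin{equation}\label{eq_cover}
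\min_j|\eta+\eta_j|<y'\qquad\text{for all }\eta\in[-2.1,2.1].
\end{equation}
Indeed, we can cover this interval either by three intervals placed symmetrically about $0$, or by $d-2$ freely placed ones.

\emph{Step 2: placing the critical values.} Let $g$ be close to $f_*$ in the $(d-2)$-dimensional family of the theorem. It has $d-2$ critical points near $-1$, counted with multiplicity. Let $\Sigma(g)\in\C^{d-2}$ list the elementary symmetric functions of their critical values. The map $\Sigma$ is holomorphic, and $f_*$ is an isolated zero. Indeed, if $\Sigma(g)=0$, then the $d-1$ roots of $g$ near $-1$ coincide, and $g'(0)=1$ forces $g=f_*$.

Choose the Fatou coordinates holomorphically in $g$. Let $\Sigma_N(g)$ list the elementary symmetric functions of the points $\phi_g^{-1}(N+i\eta_j)$, $2\leq j\leq d-1$, of the attracting petal. As $N\to\infty$, $\Sigma_N\to0$ uniformly near $f_*$. By Rouch\'e's theorem there are $g_N\to f_*$ with $\Sigma(g_N)=\Sigma_N(g_N)$. All critical points of $g_N$ lie in the basin of $0$, and the imaginary parts of their Fatou coordinates are $o(1),\eta_2,\dots,\eta_{d-1}$.

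\emph{Step 3: conclusion.} Fix $y''\in(y',y)$, and let $N$ be large. Then $g_N$ is parabolic-repelling, and by \eqref{eq_adm} and continuity its admissible $\e(\sigma)$ satisfy $|\im\sigma|\leq2.1$. Escaping is an open condition, so its set $\cA$ contains $\e(\{|\im\zeta|\leq y''\})$. By \eqref{eq_cover}, for each admissible $\lambda$ some critical point $c$ has $\lambda\Phi(c)\in\cA$. Lemma~\ref{lem_necessary} shows that $g_N\notin\Supp$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Cubic polynomials with a degenerate parabolic cycle, which Theorem~\ref{thm_main} leaves out, always lie in $\Supp$. They belong to $\cC$, so they are isolated on the curve $X$. Along a branch of $X$ through such a map, a second cycle therefore collides with the parabolic one. Its multiplier is not constant, since no component of $X$ lies over $\cC$. So the branch is not $J$-stable, and a critical point lands non-persistently on a repelling cycle at arbitrarily close parameters. The last paragraph of the proof of Proposition~\ref{prop_two} applies to the curve in $\cX$ defined by this relation.

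\item We do not expect the number $11$ in Theorem~\ref{thm_period} to be optimal. We have not decided which of the values $2\leq pq\leq10$ admit parabolic-repelling maps outside $\Supp$.
\end{enumerate}
\end{remark}

\begin{thebibliography}{McM}

\bibitem[ACC]{ACC} M.~Astorg, D.~Cheraghi and A.~Ch\'eritat, \emph{Cubic Siegel polynomials and the bifurcation measure}, arXiv:2410.20179.

\bibitem[BB]{BB} G.~Bassanelli and F.~Berteloot, \emph{Bifurcation currents in holomorphic dynamics on $\mathbb P^k$}, J. Reine Angew. Math. 608 (2007).

\bibitem[BE]{BE} X.~Buff and A.~Epstein, \emph{A parabolic Pommerenke--Levin--Yoccoz inequality}, Fund. Math. 172 (2002).

\bibitem[BH]{BH} B.~Branner and J.~H.~Hubbard, \emph{The iteration of cubic polynomials. I}, Acta Math. 160 (1988).

\bibitem[DeM]{DeM} L.~DeMarco, \emph{Dynamics of rational maps: a current on the bifurcation locus}, Math. Res. Lett. 8 (2001).

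\bibitem[DF]{DF} R.~Dujardin and C.~Favre, \emph{Distribution of rational maps with a preperiodic critical point}, Amer. J. Math. 130 (2008).

\bibitem[Dou]{Dou} A.~Douady, \emph{Does a Julia set depend continuously on the polynomial?}, Proc. Sympos. Appl. Math. 49, Amer. Math. Soc., 1994.

\bibitem[Eps]{Eps} A.~Epstein, \emph{Infinitesimal Thurston rigidity and the Fatou--Shishikura inequality}, Stony Brook IMS preprint, 1999.

\bibitem[IM]{IM} H.~Inou and S.~Mukherjee, \emph{On the support of the bifurcation measure of cubic polynomials}, Math. Ann. 378 (2020); arXiv:1806.04852.

\bibitem[Lav]{Lav} P.~Lavaurs, \emph{Syst\`emes dynamiques holomorphes: explosion de points p\'eriodiques paraboliques}, thesis, Universit\'e Paris-Sud, 1989.

\bibitem[LV]{LV} O.~Lehto and K.~I.~Virtanen, \emph{Quasiconformal mappings in the plane}, 2nd ed., Springer, 1973.

\bibitem[McM]{McM} C.~McMullen, \emph{Complex dynamics and renormalization}, Princeton Univ. Press, 1994.

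\bibitem[Mil]{Mil} J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton Univ. Press, 2006.

\bibitem[Oud]{Oud} R.~Oudkerk, \emph{The parabolic implosion for $f_0(z)=z+z^{\nu+1}+O(z^{\nu+2})$}, thesis, University of Warwick, 1999.

\bibitem[Shi]{Shi} M.~Shishikura, \emph{The Hausdorff dimension of the boundary of the Mandelbrot set and Julia sets}, Ann. of Math. 147 (1998).

\bibitem[S{\l}o]{Slo} Z.~S{\l}odkowski, \emph{Holomorphic motions and polynomial hulls}, Proc. Amer. Math. Soc. 111 (1991).

\bibitem[Zha]{Zha} R.~Zhang, \emph{Parabolic implosion in the parameter space of cubic polynomials}, arXiv:2508.16430.

\end{thebibliography}

\end{document}
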